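\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{claim}{Claim}
\newcommand{\tnet}{\mathbb{T}}
\newcommand{\mrtt}{\textsc{mrtt}}
\newcommand{\ssmrtt}{\textsc{ss-mrtt}}
\newcommand{\tsat}{\textsc{3-sat}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\qp}{\mathrm{DTIME}(N^{O(\log N)})}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\title{Tight Bounds on the Approximability of Reachability\\ in Strongly Temporalisable Trip Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A trip network is a directed graph with a collection of walks, called trips. Giving each trip a starting time produces a temporal graph, and the goal is to connect as many pairs of nodes as possible by temporal paths. Brunelli, Crescenzi, and Viennot proved that this problem is hard to approximate within $\sqrt n/12$ on $n$-node networks that are strongly temporalisable, meaning that each pair can be connected by some choice of starting times. They asked whether a sub-linear factor can be achieved.

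We show that the trivial factor $n$ is optimal up to a constant. Unless NP has quasi-polynomial-time algorithms, no polynomial-time algorithm distinguishes strongly temporalisable networks in which $(1-o(1))n^2$ pairs can be connected from those in which only $O(n)$ pairs can. If we only assume $\mathrm P\ne\mathrm{NP}$, every factor $n^{1-\varepsilon}$ is excluded. Both results hold for trips with at most three edges, whereas two edges allow a constant factor. We also give a subexponential-time algorithm which shows that, under the Exponential Time Hypothesis, the linear bound cannot be obtained by a polynomial-time reduction. Under the same hypothesis, the best factor for the single-source problem is $\Theta(n/\log n)$.
\end{abstract}

\section{Introduction}

In a public transport network, a passenger can change from one vehicle to another only if the second leaves after the first has arrived. Which stops are connected therefore depends on the timetable as well as on the map. Brunelli, Crescenzi, and Viennot~\cite{BCV} studied the design of a timetable when the walk of each vehicle is fixed and only its departure time can be chosen. A reasonable requirement on these walks is that every single journey be possible under some timetable. We determine how much this requirement helps when one timetable has to serve many journeys. In the worst case, it turns out to help by no more than a constant factor.

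\subsection{The model and the problems}

A \emph{trip network} $(D,\tnet)$ is formed by a directed multigraph $D=(V,E)$, whose edges have positive rational weights, and a multiset $\tnet$ of walks of $D$, the \emph{trips}, which cover all nodes and edges. We write $n=|V|$. A \emph{temporalisation} $\tau$ gives each trip $T$ a starting time $\tau(T)$. The trip then traverses its edges without pausing, the weight of an edge being its travel time. A \emph{temporal path} is a walk made of such traversals, each of which starts no earlier than the previous one ends. A node $v$ is \emph{$\tau$-reachable} from $u$ if $u=v$ or a temporal path leads from $u$ to $v$. The \emph{reachability} of $\tau$ is the number of such ordered pairs $(u,v)$.

The \textsc{Maximum Reachability Trip Temporalisation} problem (\mrtt) asks for a temporalisation of maximum reachability, and we denote this maximum by $\opt$. The single-source version (\ssmrtt) asks to maximise the number of nodes $\tau$-reachable from a given node. In both problems, every solution is within a factor $n$ of the optimum. A network is \emph{strongly temporalisable} if for each pair $(u,v)$ there is a $\tau$ such that $v$ is $\tau$-reachable from $u$.

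\subsection{Our results}

Table~\ref{tbl:results} compares our bounds with those of~\cite{BCV}. That paper constructs strongly temporalisable networks with $\opt=O(n^{3/2})$, and deduces that neither problem can be approximated on this class within a factor less than $\sqrt n/12$, unless $\mathrm P=\mathrm{NP}$. Its main open question is whether the two problems admit sub-linear factors on this class. We answer the question for both problems, and the answers differ.

We first construct \emph{strongly temporalisable networks with $\opt=O(n)$} (Theorem~\ref{thm:extremal}), which is the smallest possible order. We then show that \emph{both problems are NP-hard to approximate within $n^{1-\varepsilon}$ on strongly temporalisable networks} (Theorem~\ref{thm:np}). Our main result is that, on these networks, \emph{\mrtt{} cannot be approximated within $cn$, for some constant $c>0$, unless $\mathrm{NP}\subseteq\qp$} (Theorem~\ref{thm:main}). Here and below $N$ is the input length. To our knowledge, no linear lower bound was known even for unrestricted networks, where the bound of~\cite{BCV} is $n^{1-\varepsilon}$. In these three theorems the trips are edge-disjoint simple paths with at most three edges. Three cannot be replaced by two (Theorem~\ref{thm:two}).

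The assumption of the main result is stronger than $\mathrm P\neq\mathrm{NP}$, although weaker than the Exponential Time Hypothesis (ETH). There is a reason for this. We prove that \emph{every factor $cn$ can be achieved in subexponential time} (Theorem~\ref{thm:subexp}), so that approximation within $cn$ is not NP-hard unless ETH fails (Corollary~\ref{cor:notnp}).

Finally, \emph{\ssmrtt{} can be approximated within $n/\log_2 n$ on all networks} (Theorem~\ref{thm:ssalg}), and under ETH \emph{no factor $o(n/\log n)$ is possible on strongly temporalisable ones} (Theorem~\ref{thm:sseth}).

\begin{table}[t]
\centering
\begin{tabular}{||l|c|l||}
\hline
\textbf{Quantity} & \textbf{In~\cite{BCV}} & \textbf{Here}\\
\hline\hline
Least value of $\opt$ & $O(n^{3/2})$ & $\Theta(n)$ (Theorem~\ref{thm:extremal})\\
\hline
NP-hard factor, both problems & $\sqrt n/12$ & $n^{1-\varepsilon}$ (Theorem~\ref{thm:np})\\
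\hline
Best factor for \mrtt & $\Omega(\sqrt n)$, at most $n$ & $\Theta(n)$ (Theorem~\ref{thm:main})\\
\hline
Best factor for \ssmrtt & $\Omega(\sqrt n)$, at most $n$ & $\Theta(n/\log n)$ (Theorems~\ref{thm:ssalg}, \ref{thm:sseth})\\
\hline
\end{tabular}
\caption{Bounds for strongly temporalisable networks. The lower bounds of~\cite{BCV} assume $\mathrm P\ne\mathrm{NP}$. Ours assume $\mathrm{NP}\not\subseteq\qp$ in the third row and ETH in the fourth.}
\label{tbl:results}
\end{table}

\subsection{Related work}

Constant factors are known for two subclasses of strongly temporalisable networks. If every trip comes with its reverse, then $2n^2/9$ pairs can be connected~\cite{BCV}. If every trip is a single edge, then the problem is NP-hard~\cite{Balliu}, but Bessy, Thomass\'e, and Viennot~\cite{BTV} showed how to connect a constant fraction of the pairs. For single-edge trips, Morawietz~\cite{Morawietz} recently characterised the networks in which all pairs can be connected. Deligkas, D\"oring, Eiben, Skretas, and Tennigkeit~\cite{Deligkas} studied the parameterised complexity of a single-source problem in which temporal paths are shifted within a budget. With an unlimited budget, it is \ssmrtt{} for trips that are paths.

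We use several ideas from earlier work. Our basic gadget is a two-trip variant of the upper gadget in~\cite[Theorem~5]{BCV}, where trips run against the direction of travel so that only one exit can be reached. Placing copies of a hard instance on a tree is reminiscent of the lower bounds of Bj\"orklund, Husfeldt, and Khanna~\cite{BHK} for longest directed paths. Amplifying a constant gap by composing an instance with itself is also classical (see, for example,~\cite{KMR}). The plans of Section~\ref{sec:alg} are essentially the switch-path-trees of~\cite{Deligkas}. Colour coding~\cite{AYZ} was already applied to trips in~\cite{BCV}, for one source and one target.

\section{Preliminary definitions and results}

We write $[k]=\{1,\dots,k\}$. A trip network is \emph{elementary} if all weights are $1$ and the trips are pairwise edge-disjoint simple paths with at most three edges. A trip with unit weights is written $\langle v_0,\dots,v_k\rangle$. A \emph{link} is a trip with one edge. In our constructions, the edges of $D$ are those of the trips and have weight $1$.

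Temporalisations of disjoint groups of trips can be \emph{run one after another}: we translate them in time so that each group ends before the next one begins. Temporal paths of successive groups can then be concatenated. A \emph{schedule} is an ordering of the trips, and stands for a temporalisation which runs them one after another.

A network is \emph{modular} if its nodes can be partitioned into \emph{blocks} so that every trip either stays inside a block or is a link, and each block is strongly temporalisable using the trips inside it. A single node is allowed as a block.

\begin{fact}\label{fact:modular}
A modular network whose digraph is strongly connected is strongly temporalisable.
\end{fact}

\begin{proof}
Given $u$ and $v$, contract the blocks and take a simple path from the block of $u$ to that of $v$. In each block of the path, choose a temporalisation connecting the node of entry (or $u$) to the node of exit (or $v$). Run these temporalisations and the links between them one after another.
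\end{proof}

Throughout, $\Phi$ is a \tsat{} formula with $m$ clauses and $\nu$ variables, each of which occurs in some clause. In reductions we assume that $m$ is sufficiently large. We rely on two known results.

\begin{lemma}[{\cite[Theorem~1 and its proof]{BCV}}]\label{lem:core}
From $\Phi$ one can compute in polynomial time an elementary network with $O(m)$ nodes, a node $s$ with no entering edge, and a node $t$ with no leaving edge, such that $t$ is $\tau$-reachable from $s$ for some $\tau$ if and only if $\Phi$ is satisfiable.
\end{lemma}

We call this network the \emph{core} of $\Phi$. Set $\beta=9/10$, and say that $\Phi$ is \emph{far from satisfiable} if no assignment satisfies more than $\beta m$ clauses.

\begin{lemma}[H\aa stad~\cite{Hastad}]\label{lem:pcp}
It is NP-hard to distinguish satisfiable formulas from formulas that are far from satisfiable.
\end{lemma}

We use ETH in the form given by the sparsification lemma~\cite{IPZ}: for some $\gamma>0$, \tsat{} cannot be solved in time $O(2^{\gamma m})$.

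\section{Strongly temporalisable trip networks}

We build networks from gadgets that limit how many of their exits can be reached. We first describe the gadgets, then bound the reachability of a tree of gadgets, and then derive the inapproximability results.

\subsection{Three gadgets}

A \emph{splitter} is an elementary modular network with one \emph{input}, which has no entering edge, and at least two \emph{outputs}, which have no leaving edges, such that every node lies on a walk from the input to an output. The input and the outputs lie on no cycle, so they are singleton blocks. Hence gluing splitters at these nodes preserves modularity. A splitter has \emph{type} $(a,b,c)$ if
\begin{itemize}
\item it has $a$ outputs;
\item for every $\tau$, at most $b$ outputs are $\tau$-reachable from the input;
\item for each output, at most $c$ nodes (itself included) have a walk to it in the digraph.
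\end{itemize}

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,v/.style={circle,draw,minimum size=7mm,inner sep=0pt}]
\node (i) at (0,1.3) {input};
\node[v] (x) at (0,0) {$x$};
\node[v] (w0) at (-2.2,0) {$w_0$};
\node[v] (w1) at (2.2,0) {$w_1$};
\node[v] (y0) at (-1.1,-1.3) {$y_0$};
\node[v] (y1) at (1.1,-1.3) {$y_1$};
\node (o0) at (-1.1,-2.6) {output};
\node (o1) at (1.1,-2.6) {output};
\draw[->] (i)--(x); \draw[->] (y0)--(o0); \draw[->] (y1)--(o1);
\draw[->,very thick,blue] (w0)--(y0);
\draw[->,very thick,blue] (y0)--(x);
\draw[->,very thick,blue] (x)--(w1);
\draw[->,very thick,red,dashed] (w1)--(y1);
\draw[->,very thick,red,dashed] (y1)--(x);
\draw[->,very thick,red,dashed] (x)--(w0);
\end{tikzpicture}
\caption{The fork. The trips $B_0$ (blue, solid) and $B_1$ (red, dashed) form a bowtie. The thin edges are links.}
\label{fig:fork}
\end{figure}

Our three splitters are based on the \emph{bowtie}, which is the five-node network with trips
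\[B_0=\langle w_0,y_0,x,w_1\rangle\qquad\text{and}\qquad B_1=\langle w_1,y_1,x,w_0\rangle .\]

\begin{fact}\label{fact:bowtie}
The bowtie is strongly temporalisable, but no temporalisation makes both $y_0$ and $y_1$ reachable from $x$.
\end{fact}

\begin{proof}
The schedule $B_0,B_1$ gives the temporal path $w_0,y_0,x,w_1,y_1,x,w_0$. Along it, $w_0$ and $y_0$ reach all nodes, and $x$ reaches all nodes but $y_0$. By symmetry, the schedule $B_1,B_0$ connects the remaining pairs.

A temporal path from $x$ to $y_i$ ends with $(x,w_i)$, the last edge of $B_{1-i}$, followed by $(w_i,y_i)$, the first edge of $B_i$. It thus requires $\tau(B_{1-i})<\tau(B_i)$, which cannot hold for both values of $i$.
\end{proof}

\step{Fork} (see Figure~\ref{fig:fork}). Add to a bowtie an input with a link to $x$, and two outputs, one with a link from $y_0$ and the other with a link from $y_1$. By Fact~\ref{fact:bowtie}, this is a splitter of type $(2,1,7)$. It has eight nodes.

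\step{Switch of $\Phi$.} Take a fork and the core of $\Phi$, and identify $s$ with $x$ and $t$ with $y_1$. Call the other nodes of the core \emph{inner}. For each inner node $v$, add the links $\langle v,x\rangle$ and $\langle y_1,v\rangle$. We fix a bound $p=\kappa m$ on the number of nodes of the switch, where $\kappa$ is an absolute constant.

\begin{lemma}\label{lem:switch}
The switch is a splitter. If $\Phi$ is satisfiable, then some temporalisation makes all its nodes reachable from the input. Otherwise, it has type $(2,1,p)$.
\end{lemma}

\begin{proof}
The added links use new edges, because the core has no edge entering $s$ or leaving $t$. So the switch is elementary. The bowtie and the core together form a block. Indeed, to go from $u$ to $v$ we run the link $\langle u,x\rangle$ if $u$ is inner, then a suitable temporalisation of the bowtie, and then the link $\langle y_1,v\rangle$ if $v$ is inner. The other requirements on a splitter are immediate.

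Let $\Phi$ be satisfiable. Run the link from the input, then $B_1$, then $B_0$. This reaches $x,w_0,y_0,w_1$. Next run a temporalisation of the core connecting $x$ to $y_1$, and finally the links leaving $y_0$ and $y_1$. All nodes are reached.

Let $\Phi$ be unsatisfiable. A temporal path from $x$ to $y_1$ contains one that visits neither $x$ nor $y_1$ internally. The latter uses none of the added links, so it lies entirely in the core or entirely in the bowtie. Lemma~\ref{lem:core} excludes the core, and hence $\tau(B_0)<\tau(B_1)$. No new edge enters $w_0$ or $y_0$, so reaching $y_0$ from $x$ still requires the opposite inequality.
\end{proof}

\step{Filter of $\Phi$.} Take an input, a bowtie for each variable, and an output for each clause. Add a link from the input to the node $x$ of every bowtie. The nodes $y_1$ and $y_0$ of a bowtie represent the positive and the negative literal of its variable. Add a link from each literal to the output of each clause that contains it.

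\begin{lemma}\label{lem:filter}
The filter is a splitter with $5\nu+1$ nodes besides its outputs. If $\Phi$ is satisfiable, then some temporalisation makes all outputs reachable from the input. If $\Phi$ is far from satisfiable, then the filter has type $(m,\beta m,17)$.
\end{lemma}

\begin{proof}
The bowties and the remaining single nodes are the blocks. Given a satisfying assignment, run the links from the input, then each bowtie so that its true literal is reached, and then the links to the outputs. Conversely, by Fact~\ref{fact:bowtie}, the input never reaches two opposite literals. Some assignment therefore satisfies all clauses whose outputs are reached. Finally, a walk to an output starts at that output, at the input, or in one of at most three bowties.
\end{proof}

\subsection{Networks with linear reachability}

Let $S_1,\dots,S_H$ be splitters, where $S_i$ has $a_i$ outputs. Consider the rooted tree whose root $\rho$ has height $H$, whose leaves have height $0$, and in which each vertex of height $i\geq1$ has $a_i$ children. It has $L=a_1\cdots a_H$ leaves. A tree edge has \emph{level} $i$ if it joins heights $i$ and $i-1$.

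The \emph{double tree} of $S_1,\dots,S_H$ is the following network. Each tree vertex $z$ gives two nodes $z^+$ and $z^-$, which are identified when $z$ is a leaf. For each vertex $z$ of height $i\ge1$, with children $z_1,\dots,z_{a_i}$, we insert
\begin{itemize}
\item a \emph{positive} copy of $S_i$, with input $z^+$ and outputs $z_1^+,\dots,z_{a_i}^+$;
\item a \emph{negative} copy of $S_i$, with input $z^-$ and outputs $z_1^-,\dots,z_{a_i}^-$, in which all edges and trips are reversed.
\end{itemize}
Finally we add the \emph{closing link} $\langle\rho^-,\rho^+\rangle$. Positive copies lead from the root to the leaves, and negative copies lead back.

By reversing time, the temporalisations of a reversed network correspond to those of the original, with all temporal paths reversed. In particular, reversed blocks are still blocks, and the double tree is elementary and modular. Every node lies on a walk from $\rho^+$ to $\rho^-$ that avoids the closing link, so the digraph is strongly connected. By Fact~\ref{fact:modular}, \emph{every double tree is strongly temporalisable}.

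\begin{lemma}\label{lem:count}
Suppose that each $S_i$ has type $(a_i,b_i,c_i)$ with $b_i\le\beta a_i$ and $c_i\le17\beta^{-i/4}$. Then the double tree satisfies $\opt\le C_0L+Q^2$, where $C_0$ is an absolute constant and
\[Q=\sum_{i=1}^H 2c_ia_i\prod_{k=i+1}^Hb_k .\]
\end{lemma}

\begin{proof}
Fix a temporalisation. Let $e$ be a tree edge of level $i$, joining $z$ to its child $z'$. Let $A(e)$ consist of the nodes of the positive copy at $z$ that have a walk to $z'^+$ within this copy, together with their counterparts in the negative copy. Thus $|A(e)|\le2c_i$. Call $e$ \emph{$+$-open} if the positive copy contains a temporal path from $z^+$ to $z'^+$, and \emph{$-$-open} if the negative copy contains one from $z'^-$ to $z^-$. For each sign $\sigma$, at most $b_i$ edges from $z$ to its children are $\sigma$-open.

\step{Paths that avoid the closing link.} Let $P$ be such a temporal path, possibly empty, from $u$ to $v$. Extend it to a walk from $\rho^+$ to $\rho^-$ that avoids the closing link. Since inputs have no entering edges and outputs have no leaving edges, this walk descends to a leaf and then ascends through the ancestors of the same leaf. Let $e_1,\dots,e_H$ be the tree edges above this leaf, indexed by level. The walk is a concatenation
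\[W_H^+,\dots,W_1^+,W_1^-,\dots,W_H^-,\]
where $W_k^\sigma$ crosses one copy of $S_k$ and has all its nodes in $A(e_k)$. If $P$ contains the whole of $W_k^\sigma$, then $e_k$ is $\sigma$-open.

Let $i\le j$ be the levels of the two sections in which $P$ starts and ends, listed in increasing order. If $P$ starts at level $j>i$, then it contains $W_k^+$ for all $i<k<j$. If it ends at level $j>i$, then it contains $W_k^-$ for all $i<k<j$. In every case, there is a sign $\sigma$ such that all tree edges strictly between $e_i$ and $e_j$ are $\sigma$-open, and $(u,v)$ belongs to $A(e_j)\times A(e_i)$ if $\sigma=+$ and to $A(e_i)\times A(e_j)$ if $\sigma=-$.

The number of tree edges of level $i$ is $M_i=a_i\cdots a_H\le 2^{1-i}L\le\beta^{i-1}L$. For fixed $\sigma$ and $i<j$, the number of possible pairs $(e_i,e_j)$ is at most
\[M_j\Big(\prod_{i<k<j}b_k\Big)a_i=M_i\prod_{i<k<j}\frac{b_k}{a_k}\le\beta^{j-2}L .\]
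For $i=j$ there are $M_j\le\beta^{j-2}L$ possibilities as well. So the number of pairs $(u,v)$ connected without the closing link is at most
\[2\sum_{1\le i\le j\le H}4c_ic_j\,\beta^{j-2}L\le 8\cdot17^2\,L\sum_{j\ge1}j\beta^{j/2-2}=C_0L ,\]
where the last equality defines $C_0$.

\step{Paths that use the closing link.} A temporal path can use this link only once. The part after the link starts at $\rho^+$. By the decomposition above, it ends in a set $A(e)$ such that all tree edges above $e$ are $+$-open. At most $a_i\prod_{k>i}b_k$ edges of level $i$ have this property, so there are at most $Q$ possible last nodes. Symmetrically, there are at most $Q$ possible first nodes. These paths connect at most $Q^2$ pairs.
\end{proof}

\begin{theorem}\label{thm:extremal}
For every $n\ge14$, there is an elementary strongly temporalisable network with $n$ nodes in which every temporalisation has reachability $O(n)$.
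\end{theorem}

\begin{proof}
Let all of $S_1,\dots,S_H$ be forks. The double tree has $n_H=13\cdot2^H-12$ nodes, with $L=2^H$ and $Q=28H$. Lemma~\ref{lem:count} gives $\opt=O(n_H)$.

If $n_H<n<n_{H+1}$, then $n\le3n_H$. Attach $n-n_H$ new nodes to old ones, each by two opposite links, with at most two new nodes per old node. Fact~\ref{fact:modular} still applies. Replacing new nodes by their neighbours maps connected pairs to connected pairs of the double tree, so $\opt$ grows by a factor of at most $9$.
\end{proof}

\subsection{Inapproximability}

Switches alone are enough for the factor $n^{1-\varepsilon}$. For a splitter $S$ with two outputs, let $Y_h(S)$ be the network formed by the positive copies in the double tree of $S_1=\dots=S_h=S$. We call $\rho^+$ its root.

\begin{fact}\label{fact:single}
If $S$ has at most $c$ nodes and type $(2,1,c)$, then under any temporalisation of $Y_h(S)$ the root reaches at most $ch$ nodes, and every node reaches at most $2ch$ nodes.
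\end{fact}

\begin{proof}
The input of a copy reaches at most one of its outputs. The copies whose inputs it reaches therefore form a chain, with at most one copy per level. Any non-output node of a copy reaches only nodes of this copy and of two such chains below it. A leaf reaches only itself.
\end{proof}

\begin{theorem}\label{thm:np}
For every $\varepsilon\in(0,1)$, it is NP-hard to distinguish, among elementary strongly temporalisable networks, those with $\opt=n^2$ from those in which each node reaches fewer than $n^\varepsilon$ nodes under every temporalisation. Hence, unless $\mathrm P=\mathrm{NP}$, neither \mrtt{} nor \ssmrtt{} can be approximated within $n^{1-\varepsilon}$ on these networks.
\end{theorem}

\begin{proof}
Let $S$ be the switch of $\Phi$ and $h=\lceil(2/\varepsilon)\log_2p\rceil$. Take $Y_h(S)$ and add a link to the root from every other node. The network is elementary and has polynomial size, and $n\ge2^h\ge p^{2/\varepsilon}$. It is strongly temporalisable by Fact~\ref{fact:modular}.

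If $\Phi$ is satisfiable, run the added links, and then the switches from the root downwards as in Lemma~\ref{lem:switch}. Every pair is connected through the root. If $\Phi$ is unsatisfiable, note that a temporal path either stays in $Y_h(S)$ or ends with a temporal path of $Y_h(S)$ starting at the root. By Fact~\ref{fact:single}, each node reaches at most $3ph<p^2\le n^\varepsilon$ nodes.
\end{proof}

This reduction cannot give a linear gap, since a single switch already connects a number of pairs quadratic in its size. A filter has the opposite qualities: it blocks only a tenth of its outputs, but each output has walks from only $17$ nodes. We therefore place filters near the leaves, and use switches only at heights that few temporal paths from or to the leaves can attain.

\begin{theorem}\label{thm:main}
There are a constant $C$ and an $N^{O(\log N)}$-time reduction which maps each instance of \tsat{} to an elementary strongly temporalisable network such that
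\begin{itemize}
\item $\opt\ge(1-o(1))n^2$ if the instance is satisfiable;
\item $\opt\le Cn$ otherwise.
\end{itemize}
Hence, unless $\mathrm{NP}\subseteq\qp$, no polynomial-time algorithm approximates \mrtt{} within $n/(2C)$ on all sufficiently large networks of this kind.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:pcp}, we may start from a formula $\Phi$ which is either satisfiable or far from satisfiable. Repeating all clauses the same number of times, we may also assume $m\ge\nu^2$. Set
\[d=\lceil4\log_{1/\beta}p\rceil\qquad\text{and}\qquad h=\lceil d\log_2m\rceil .\]
The network is the double tree in which $S_1,\dots,S_d$ are filters of $\Phi$ and $S_{d+1},\dots,S_{d+h}$ are switches of $\Phi$. It is elementary and strongly temporalisable.

\step{Number of nodes.} We have $L=m^d2^h$, so $m^{2d}\le L\le2m^{2d}$. At most $2L/m$ tree vertices have height in $[d]$, and fewer than $L/m^d$ are higher. Therefore
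\[L\le n\le L\Big(1+\frac{4(5\nu+1)}m+\frac{2p}{m^d}\Big)=(1+o(1))L .\]
As $d=O(\log m)$, the construction takes time $m^{O(\log m)}$.

\step{Reachability when $\Phi$ is satisfiable.} By Lemmas~\ref{lem:switch} and~\ref{lem:filter}, each positive copy can be temporalised so that its input reaches all its outputs. Likewise, each negative copy can be temporalised so that all its outputs reach its input. Run the negative copies by increasing height, then the closing link, and then the positive copies by decreasing height. Every leaf reaches every leaf, so $\opt\ge L^2=(1-o(1))n^2$.

\step{Reachability when $\Phi$ is far from satisfiable.} The filters have type $(m,\beta m,17)$. The switches have type $(2,1,p)$, and $p\le\beta^{-d/4}\le\beta^{-i/4}$ for $i>d$. So Lemma~\ref{lem:count} applies, with
\[Q\le\sum_{i=1}^d34\,m^{d-i+1}+4ph\le68m^d+4ph=O(m^d).\]
Thus $Q^2=O(L)$, and $\opt\le Cn$ for an absolute constant $C$.

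\medskip
An algorithm with factor $n/(2C)$ returns a temporalisation of reachability at least $(2-o(1))Cn$ in the first case, and at most $Cn$ in the second. The reachability of a given temporalisation is computable in polynomial time, so the two cases could be told apart.
\end{proof}

\subsection{Trips with at most two edges}

The previous three theorems need trips with three edges. This follows quickly from the theorem of Bessy, Thomass\'e, and Viennot~\cite{BTV}: in a strongly connected digraph one can find, in polynomial time, an in-tree and an out-tree that have the same root, share no other node, and have at least $n/6$ nodes each.

\begin{theorem}\label{thm:two}
If all trips of a strongly temporalisable network have at most two edges, then a temporalisation of reachability at least $n^2/36$ can be found in polynomial time.
\end{theorem}

\begin{proof}
The digraph is strongly connected, so we can take the two trees. For $v$ in the out-tree, let $\phi(v)$ be the weight of the tree path from the root to $v$. For $v$ in the in-tree, let $\phi(v)$ be minus the weight of the tree path from $v$ to the root. Every tree edge $(u,v)$ then has weight $\phi(v)-\phi(u)$. For each such edge, choose a trip containing it, and require that this traversal start at time $\phi(u)$. A trip chosen twice consists of two tree edges $(u,v),(v,w)$, and its two requirements agree. So some temporalisation meets all requirements, and it connects every node of the in-tree to every node of the out-tree.
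\end{proof}

\section{Improving on the trivial factor}\label{sec:alg}

The algorithms of this section apply to arbitrary trip networks. Write $T(0),\dots,T(|T|)$ for the successive nodes of a trip $T$. A \emph{boarding} of $T$ is a pair $(T,i)$ with $0\le i<|T|$. The \emph{boarding digraph} has the nodes and the boardings as its vertices, and has the arcs $T(i)\to(T,i)$ and $(T,i)\to T(j)$ for $j>i$. A \emph{plan} is an out-tree of this digraph whose root and leaves are nodes, and which contains at most one boarding of each trip. We identify the boardings of a plan with their trips. A \emph{route} is a plan that is a path.

\begin{fact}\label{fact:plan}
(a) If a schedule lists each trip of a plan after the trips above it, then each node of the plan is reachable from all nodes above it. (b) For every $\tau$ and $s$, some plan rooted at $s$ contains all nodes $\tau$-reachable from $s$.
\end{fact}

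\begin{proof}
Part (a) is immediate. For (b), let $\alpha(v)$ be the earliest arrival time at $v$ from $s$, with $\alpha(s)=-\infty$ and $\alpha(v)=+\infty$ if $v$ is not reachable. For a trip $T$, let $i_T$ be the least $i$, if any, such that $T$ leaves position $i$ no earlier than $\alpha(T(i))$. For each reachable $v\ne s$, choose a trip $T$ providing the last edge of an earliest temporal path to $v$. If this edge ends at position $j$ of $T$, then $i_T<j$. Make $(T,i_T)$ the parent of $v$, and $T(i_T)$ the parent of $(T,i_T)$. Since $\alpha(T(i_T))<\alpha(v)$, following parents always leads to $s$.
\end{proof}

\subsection{A subexponential-time algorithm}

\begin{theorem}\label{thm:subexp}
For all fixed positive integers $g$ and $q$, \mrtt{} can be approximated within $\max\{1,n/g\}$ by a deterministic algorithm running in time $N^{O(n^{1/q})}$.
\end{theorem}

The idea is as follows. If many pairs are joined by short routes, a random schedule is good enough. Otherwise some plan has many deep nodes. Such a plan contains many small disjoint pieces, which we pack by linear programming. When conflicts between pieces are resolved by random priorities, a stretch of $2^j$ trips survives with probability proportional to $2^{-j}$. Each scale $j$ then contributes the same amount to the reachability, and we use many scales.

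\begin{proof}
If $n$ is bounded by a constant, we solve the problem exactly in polynomial time. For this, we try all ways of giving each pair of nodes either nothing or a path of at most $n-1$ trip edges, and test the resulting linear inequalities on the starting times. So let $n$ be large. If $\opt<n^2/g$, any solution is good enough. We may thus assume $\opt\ge n^2/g$, and it suffices to find a schedule of reachability at least $gn$.

Define constants, depending only on $g$ and $q$, by
\[k_0=1,\qquad J_r=80g^2q\,k_r^{\,k_r+1},\qquad k_{r+1}=k_r+2^{J_r}\quad(0\le r<q),\qquad K=k_q .\]
We describe $q+1$ random schedules. For each, we bound the reachability from below by a weighted sum of indicators of events. Each event is a conjunction of conditions on individual independent variables with finite ranges. The method of conditional expectations therefore finds a schedule whose reachability is at least the expectation of the sum, in time polynomial in the size of its description. The algorithm returns the best of these $q+1$ schedules.

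\step{Short routes.} By enumeration, find all pairs joined by a route with fewer than $K$ trips, and fix one such route for each. Give the trips independent uniform labels in $[K]$, and sort them by label. With probability at least $K^{-K}$, the $i$-th trip of a given route has label $i$ for all $i$, and then its ends are connected. If there are at least $n^2/(2g)$ such pairs, we obtain reachability at least $n^2/(2gK^K)\ge gn$.

Otherwise, an optimal temporalisation connects at least $n^2/(2g)$ pairs that have no such route. At least $n/(2g)$ of them have the same first node. By Fact~\ref{fact:plan}(b), we may assume from now on that
\begin{equation}\label{eq:deep}
\text{some plan has at least $n/(2g)$ nodes with at least $K$ trips above them.}
\end{equation}

\step{The linear programs.} For each $r\in\{0,\dots,q-1\}$ we do the following, with $b=k_r$, $J=J_r$, and $\ell=2^J$. A \emph{piece} is a nonempty sequence of at most $2\ell n^{1/q}$ distinct trips. A piece $\pi$ \emph{serves} a node $v$ if some route ending at $v$ consists of $\ell$ \emph{front} trips, which occur in $\pi$ in the same order, followed by fewer than $b$ \emph{rear} trips, which do not occur in $\pi$. We fix one such route for each such pair $(\pi,v)$, and solve the program
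\[
\max\sum_{v\in V}z_v\quad\text{subject to}\quad
\sum_{\pi\ni T}x_\pi\le1\ \ (T\in\tnet),\qquad
z_v\le\sum_{\pi\text{ serves }v}x_\pi\ \ (v\in V),
\]
with all $x_\pi,z_v\in[0,1]$. Writing and solving it takes time $N^{O(n^{1/q})}$. The theorem follows from the next two claims.

\begin{claim}
For some $r$, the program has value at least $n/(4gq)$.
\end{claim}

Take a plan as in~\eqref{eq:deep}, and call the nodes mentioned there \emph{deep}. The trips of the plan form a forest, in which the parent of a trip is the nearest trip above it. The number $\omega(T)$ of nodes below a trip $T$ satisfies $1\le\omega(T)<n$. Give $T$ the \emph{class} $r\in\{0,\dots,q-1\}$ for which $n^{r/q}\le\omega(T)<n^{(r+1)/q}$. Classes do not decrease towards the root.

For a deep node $v$, let $d_r(v)$ count the trips above $v$ of class less than $r$. We have $d_0(v)<k_0$ and $d_q(v)\ge k_q$. So there is an $r$ with $d_r(v)<k_r$ and $d_{r+1}(v)\ge k_{r+1}$. Fix an $r$ that works for at least $n/(2gq)$ deep nodes. Going up from such a node $v$, we meet fewer than $b$ trips of smaller class, and then $\ell$ consecutive trips of class $r$. Call these $\ell$ trips the \emph{stretch} of $v$.

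Cut the forest into layers of $2\ell$ consecutive depths, starting the layers either at the depths congruent to $0$ or at those congruent to $\ell$ modulo $2\ell$. Each stretch lies within a layer for at least one of the two choices. For one choice, therefore, the stretches of at least $n/(4gq)$ nodes are uncut. In each layer, take the connected components formed by the trips of class $r$. The leaves of a component have disjoint sets of at least $n^{r/q}$ nodes below them, while its root has fewer than $n^{(r+1)/q}$. So a component has at most $n^{1/q}$ leaves, and at most $2\ell n^{1/q}$ trips.

Listing each component with parents before children gives pairwise disjoint pieces. They serve every node whose stretch is uncut. Setting $x_\pi=1$ for these pieces and $z_v=1$ for these nodes, and all other variables to $0$, proves the claim.

\begin{claim}
A solution of value $Z$ yields a schedule of reachability at least $4g^2qZ$.
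\end{claim}

For each node $v$, choose a minimal family $F_v$ of pieces serving $v$ with $\sum_{\pi\in F_v}x_\pi\ge z_v$. This sum is at most $2$. Let $\theta=1/(10b)$. Independently, give each piece $\pi$ a \emph{rank}, equal to $j\in[J]$ with probability $\theta2^{-j}x_\pi$ and to $0$ otherwise, and give each trip a uniform label in $[b]$. To form the schedule, concatenate the pieces of positive rank by decreasing rank, and keep only the first occurrence of each trip. Then append the remaining trips by increasing label. Ties are broken arbitrarily.

For $\pi\in F_v$ and $j\in[J]$, consider the route fixed for $(\pi,v)$. Let $\mathcal E(v,\pi,j)$ be the event that
\begin{enumerate}
\item[(i)] $\pi$ has rank $j$;
\item[(ii)] all other pieces of $F_v$, and all pieces containing a rear trip, have rank $0$;
\item[(iii)] all pieces other than $\pi$ that contain one of the last $2^j$ front trips have rank less than $j$;
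\item[(iv)] the $i$-th rear trip has label $i$, for all $i$.
\end{enumerate}
In this event, the last $2^j$ front trips and the rear trips are scheduled in the order of the route. So at least $2^j$ nodes reach $v$. By (i) and (ii), the events with the same $v$ are disjoint. Hence the reachability is at least $X=\sum_{v,\pi,j}2^j\,\mathbf 1_{\mathcal E(v,\pi,j)}$.

A piece $\pi'$ has positive rank with probability at most $\theta x_{\pi'}$, and rank at least $j$ with probability at most $2\theta2^{-j}x_{\pi'}$. By the constraints on the trips, (ii) fails with probability at most $(2+b)\theta$, and (iii) fails with probability at most $2\theta$. These bounds add up to at most $1/2$. Conditions (ii) and (iii) involve neither the rank of $\pi$ nor the labels. Thus $\mathcal E(v,\pi,j)$ has probability at least $\theta2^{-j}x_\pi/(2b^b)$, and
\[\mathbb E[X]\ge\frac{J\theta}{2b^b}\sum_v\sum_{\pi\in F_v}x_\pi\ge\frac{JZ}{20\,b^{b+1}}=4g^2qZ .\]
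This proves the second claim, and the theorem.
\end{proof}

\begin{corollary}\label{cor:notnp}
Assume ETH, and let $c>0$. There is no polynomial-time reduction, even of Turing type, from \tsat{} to the approximation of \mrtt{} within $\max\{1,cn\}$.
\end{corollary}

\begin{proof}
Suppose that a reduction runs in time $O(m^k)$, for an integer $k$. Answer its queries by Theorem~\ref{thm:subexp}, with $g=\lceil1/c\rceil$ and $q=2k$. This solves \tsat{} in time $2^{O(\sqrt m\log m)}$.
\end{proof}

\subsection{The single-source problem}

With a single source, a sub-linear factor is possible in polynomial time.

\begin{theorem}\label{thm:ssalg}
\ssmrtt{} can be approximated within $n/\log_2n$ in polynomial time, for $n\ge2$.
\end{theorem}

\begin{proof}
Let $s$ be the source, let $R$ be the optimum value, and let $k=\lceil\log_2n\rceil$. It suffices to reach $\min\{R,k\}$ nodes. Pruning the plan of Fact~\ref{fact:plan}(b) gives a plan rooted at $s$ with exactly this many nodes, and with fewer than $k$ trips.

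By~\cite{NSS}, we can list in time $2^{O(k)}N^{O(1)}$ a family of colourings of the nodes and trips with $2k$ colours, such that any set of at most $2k$ of these objects gets distinct colours in some colouring. Fix a colouring $\chi$, and give each boarding the colour of its trip. For a vertex $u$ of the boarding digraph and a set $U$ of colours, consider the out-trees rooted at $u$ that use each colour of $U$ exactly once and no other colour. Let $f(u,U)$ be the largest number of nodes in such a tree, or $-\infty$ if there is none. The values for $|U|\le1$ are immediate. For larger $U$,
\[f(u,U)=\max\{f(u,U')+f(u',U\setminus U') : u\to u'\text{ is an arc},\ \emptyset\ne U'\subsetneq U\}.\]
All values, with trees attaining them, are computed in time $3^{2k}N^{O(1)}=N^{O(1)}$. Over all colourings, the best tree rooted at $s$ has at least $\min\{R,k\}$ nodes. It has at most one boarding of each trip, so deleting its childless boardings gives a plan. Fact~\ref{fact:plan}(a) turns this plan into the required schedule.
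\end{proof}

For the matching lower bound we use a single core and, as in~\cite[Theorem~6]{BCV}, a long trip that has to be sacrificed in order to bypass the core.

\begin{theorem}\label{thm:sseth}
Under ETH, no polynomial-time algorithm approximates \ssmrtt{} within a factor $o(n/\log n)$, even on strongly temporalisable networks.
\end{theorem}

\begin{proof}
Fix $\eta>0$ and let $h=\lceil\eta p\rceil$ and $L=2^h$. Take the disjoint union of the core of $\Phi$, which has at most $p$ nodes, and the tree $Y_h(S)$, where $S$ is the fork. Denote the root of the tree by $\rho$ and its leaves by $\lambda_1,\dots,\lambda_L$. Add the trip
\[T^*=\langle t,\lambda_1,\dots,\lambda_L,s,\rho\rangle .\]
Also add links to $s$ from all other core nodes, links to $\rho$ from all other tree nodes, and links from $\rho$ to all core nodes. The source is $s$. For large $m$ we have $L\le n\le8L$.

\step{The network is strongly temporalisable.} Any given node can reach $\rho$ using only $T^*$ and the added links to $s$ from core nodes and to $\rho$ from tree nodes. Using only the links from $\rho$ to the core and the trips of the forks, $\rho$ can reach any given node. These two groups of trips are disjoint, so they can be run one after another.

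\step{The gap.} If $\Phi$ is satisfiable, run the core so that $s$ reaches $t$, and then run $T^*$. At least $L$ nodes are reached.

Let $\Phi$ be unsatisfiable, and consider a temporal path from $s$ to a tree node. We may assume that it repeats no node. It cannot get to $t$ before leaving the core, so it leaves the core by $(s,\rho)$, the last edge of $T^*$. After that, no edge of $T^*$ is available. In particular, if the path returned to the core it could not leave it again. So from $\rho$ onwards it is a temporal path of $Y_h(S)$. By Fact~\ref{fact:single}, $s$ reaches at most $p+8h\le(8+1/\eta)h$ nodes.

The optimum values in the two cases differ by a factor of at least $n/\big(8(8+1/\eta)\log_2n\big)$. An algorithm with factor $o(n/\log n)$ separates them for large $m$. It thus solves \tsat{} in time $2^{O(\eta m)}$, where the constant in the exponent does not depend on $\eta$. Taking $\eta$ small contradicts ETH.
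\end{proof}

\section{Open problems}

Approximating \mrtt{} within $n^{1-\varepsilon}$ is NP-hard, while approximating it within $cn$ is not, unless ETH fails. We do not know where NP-hardness ends: for example, whether it holds for the factor $n/\log n$. Nor do we know whether the satisfiable case of Theorem~\ref{thm:main} can be strengthened to $\opt=n^2$, as in Theorem~\ref{thm:np}. Finally, Theorem~\ref{thm:sseth} uses one long trip, and a better factor may be possible for \ssmrtt{} on strongly temporalisable networks whose trips have bounded length.

\end{document}
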